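\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Set{\mathbf{Set}}
\newcommand\Dist{\mathbf{Dist}}
\newcommand\T{\mathbb{T}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\lol{\multimap}
\newcommand\at[1]{\langle #1\rangle}
\newcommand\seq[1]{\underset{#1}\Longrightarrow}
\newcommand\Tr{\mathsf{T}}
\newcommand\St{\mathsf{S}}

\begin{document}
\title{A completeness theorem for the existential graphs\\ of Lawvere's presheaf hyperdoctrine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melli\`es and Zeilberger derived from Lawvere's presheaf hyperdoctrine a calculus of string diagrams in the style of Peirce, in which $\hom$ serves as a directed equality. We prove that this calculus is complete for ordinary presheaves on connected diagrams. If a natural transformation exists in every model with nonempty categories, then one can be derived in first-order multiplicative linear logic. The theorem covers Kan extensions along functors of several variables and allows axioms such as those of a monoidal category. A single countable model refutes all the underivable connected sentences. Without function symbols or axioms, validity is NP-complete. Connectedness and directedness are both essential: validity is undecidable for disconnected diagrams, and completeness fails over sets and over groupoids.
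\end{abstract}

\section{Introduction}

\paragraph{A missing converse.}
Lawvere treated presheaves as the predicates of a logic whose types are small categories, and suggested that the equality of this logic should be the $\hom$ functor \cite{lawvere70}. Melli\`es and Zeilberger \cite{mz} gave axioms for such a logic. They placed the presheaf hyperdoctrine inside a monoidal closed bifibration over the compact closed bicategory $\Dist$ of distributors, obtained equality as a pushforward, and drew the resulting formulas as diagrams close to Peirce's existential graphs. Their rules are sound: a derivation of $S$ from $R$ produces a natural transformation $R\to S$. The present paper is about the converse.
\begin{quote}
Suppose that a natural transformation $R\to S$ exists however the symbols in $R$ and $S$ are interpreted. Must there be a derivation?
\end{quote}
One expects a negative answer. The rules of a monoidal closed bifibration are those of linear logic, whereas the tensor product of presheaves is computed by the cartesian product of sets. Thus
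$$
P\otimes Q \;\vdash\; P \qquad\qquad P\;\vdash\; P\otimes P
$$
hold for all sets $P,Q$ without being derivable. Moreover, the natural transformation is not required to depend uniformly on the interpretation. It might be obtained by excluded middle or by choice.

\paragraph{Connected graphs.}
In these counterexamples, $P$ and $Q$ are not attached to any wire. We will see that the answer changes when the pieces of a diagram are tied together.

It is convenient to write diagrams as first-order formulas. A wire becomes a variable which occurs twice, once covariantly and once contravariantly, and $\exists$ and $\forall$ denote coends and ends. The quantifiers of \cite{mz} along a distributor $M$, and those of Lawvere along a functor $F$, then read:
$$
\begin{array}{lcl}
\exists_M R=\exists a\,(M(b,a)\otimes R(a)) &\quad& \Sigma_F R=\exists a\,(\hom(b,Fa)\otimes R(a))\\[2pt]
\forall_M S=\forall b\,(M(b,a)\lol S(b)) && \Pi_F R=\forall a\,(\hom(Fa,b)\lol R(a))
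\end{array}
$$
The formulas under a block of quantifiers form a graph, whose edges are the quantified variables. We call a sentence \emph{connected} if this graph is connected under every universal block which has to be proved and every existential block which may be assumed (Definition~\ref{def:connected}). In Peirce's terms, the condition concerns the evenly enclosed areas in the graph of the negated sentence. The other areas are unrestricted.

The condition holds for every entailment, with at least one free wire, between expressions built from substitution, the four quantifiers above, composites, extensions and liftings of distributors, partial traces, and Day convolution with its residuals. The diagrams need not be planar and may contain cycles.

\paragraph{The completeness theorem.}
We write $\vdash_\T$ for derivability in first-order multiplicative intuitionistic linear logic, from the axioms of directed equality and a set $\T$ of further axioms. Presheaf models interpret sorts as nonempty small categories. Two-valued models interpret them as nonempty preorders, and read all the connectives classically. The empty theory is \emph{admissible} (Definition~\ref{def:admissible}), and so is every countable Horn theory in the language.

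\begin{theorem}\label{thm:main}
Let $\T$ be an admissible theory and $\varphi$ a connected sentence. The following are equivalent:
\begin{enumerate}
\item[(1)] $\vdash_\T\varphi$;
\item[(2)] $\varphi$ holds in every presheaf model of $\T$;
\item[(3)] $\varphi$ holds in every two-valued model of $\T$.
\end{enumerate}
There is one countable presheaf model of $\T$ in which the connected sentences that hold are exactly the derivable ones. If there are no function symbols, these conditions are also equivalent to:
\begin{enumerate}
\item[(4)] $\varphi$ holds in every inhabited model of $\T$ in a monoidal closed bifibration over a compact closed category.
\end{enumerate}
\end{theorem}

\noindent
``Inhabited'' is the bifibrational form of the convention that sorts are nonempty (\S\ref{sec:soundness}). The equivalence of (2) and (4) says that the axioms of \cite{mz} miss no connected entailment between presheaves. The equivalence of (1) and (3) says that classical and linear logic agree on connected sentences. The theorem also yields a decision procedure, and marks a boundary.

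\begin{theorem}\label{thm:complexity}
Consider sentences without function symbols, and take $\T=\emptyset$. Validity in presheaf models is NP-complete for connected sentences. It is undecidable if either of the two connectedness conditions in Definition~\ref{def:connected} is dropped.
\end{theorem}

\paragraph{Three obstacles.}
The intuition behind Theorem~\ref{thm:main} is that an element can be copied but the wire it hangs on cannot. This intuition falls short of a proof for three reasons.

First, it is wrong for symmetric equality. Over sets or groupoids, an invertible arrow lets one run back along a wire and use an element again. We give in \S\ref{sec:lambek} a connected sentence which holds over all groupoids and is not derivable. In this precise sense, Lawvere's directed equality is what makes the calculus complete.

Second, a cycle can be traversed twice. In every model,
\begin{equation}\label{eq:cover}
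\exists x\,P(x,x)\qquad\text{entails}\qquad \exists x\exists y\,(P(x,y)\otimes P(y,x)),
\end{equation}
and this is not derivable even from several copies of the premise. More generally, a witness for a graph is a witness for each of its coverings. So adding witnesses to a model creates facts which linear logic does not justify.

Third, a two-valued countermodel need not be a presheaf countermodel. A coend over a preorder is the set of connected components of a graph of witnesses. A hypothesis may have witnesses everywhere and yet admit no \emph{natural} choice of them.

\paragraph{The generic model.}
We build a model whose objects are terms, and in which a formula is true if it is linearly derivable from a stock of reusable \emph{tokens}. Each formula has a \emph{charge}, the signed sum of its free variables, and derivations conserve charge. We commit to the falsity of a formula only when its charge forbids using any token twice. This neutralizes coverings. We then join any two witnesses of an existential hypothesis by a zigzag of new objects, so that the relevant coends are singletons and naturality is automatic. The zigzags create further unjustified facts, but a long zigzag creates them only at large weight, beyond the finitely many commitments made so far.

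Two limits should be stated. The theorem concerns the existence of derivations, and makes no claim about equations between them. Also, as in the diagrams of \cite{mz}, wires do not branch, so the pointwise conjunction of two presheaves on one category is not in the language.

\paragraph{Plan of the paper.}
We set up the calculus in \S\ref{sec:calculus} and prove it sound in \S\ref{sec:soundness}. The main construction is carried out in \S\ref{sec:tokens}, and is turned into a presheaf model in \S\ref{sec:model}, where Theorem~\ref{thm:main} is proved. In \S\ref{sec:lambek} we prove Theorem~\ref{thm:complexity} and give the counterexamples.

\paragraph{Related works.}
The closest precedent is the theorem of Andr\'eka and Mikul\'as \cite{am} that the Lambek calculus is complete for binary relations. We take from them the idea of adding witnesses and counterexamples step by step. Kuznetsov \cite{kuznetsov} extended completeness to the unit, by interpreting it as a relation which may be larger than the diagonal. These results concern two-valued models and binary predicates composed along a line, where the second and third obstacles do not arise. Pshenitsyn showed that his hypergraph Lambek calculus is incomplete for its relational models \cite{psh20}, and that the $(\lol,\forall)$-fragment of first-order linear logic is complete for hypergraph languages \cite{psh25}.

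For directed equality, New and Licata \cite{nl} prove a type theory complete for an abstract class of models based on virtual equipments. Laretto, Loregian and Veltri interpret a directed type theory by dinatural transformations \cite{llv-di}, and prove a classical directed logic, with weakening and contraction, complete for preorders \cite{llv-doc}. Categorical accounts of Peirce's classical calculus are given in \cite{bt,bdhs}. L\"auchli's theorem \cite{lauchli} is an earlier completeness theorem for a semantics of proofs by sets and functions. We know of no earlier one for ends and coends of set-valued functors over diagrams of arbitrary shape.

Some ingredients are borrowed. Charge is a count invariant in the sense of van Benthem \cite{vb}. The language of tokens and conflict comes from Petri nets \cite{npw}. The two-sided truth lemma follows the pattern of Okada's semantic cut elimination \cite{okada}.

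\section{A sequent calculus for presheaves}\label{sec:calculus}

We fix a countable signature of sorts, function symbols and predicate symbols. Every argument place has a sort and a sign. For each sort there is a predicate $\hom$, whose two places have signs $(-,+)$.

Formulas are built from atoms with $1,\otimes,\lol,\exists,\forall$. The \emph{variance} of an occurrence of a variable is the product of the signs of the places enclosing it, reversed once for each antecedent of $\lol$ containing it. We always require that
\begin{center}
\emph{each quantifier binds exactly two occurrences, of opposite variances.}
\end{center}
Free variables may occur any number of times. A \emph{sentence} has none. For the body $\chi$ of a quantifier, $\chi[s,t]$ has $s$ in place of the negative bound occurrence and $t$ in place of the positive one. We write $\varphi[t]$ for ordinary substitution. If $\vec t$ lists one term for each free \emph{occurrence} in $\varphi$, then $\varphi\at{\vec t\,}$ is the result of replacing the occurrences by these terms.

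A \emph{presheaf model} assigns a nonempty small category to each sort, a functor to each function symbol, and a $\Set$-valued functor to each predicate symbol. These functors are contravariant in the negative places, and $\hom$ denotes the $\hom$ functor. A formula $\varphi$ denotes a $\Set$-valued functor $\sem\varphi$ with one argument for each free occurrence. The symbols $1,\otimes,\lol,\exists,\forall$ denote the singleton, product, function set, coend and end. A sentence \emph{holds} if it denotes a nonempty set. In particular, if each $x_i$ occurs once in $\varphi$ and once in $\psi$, the sentence $\forall\vec x\,(\varphi\lol\psi)$ denotes the set of natural transformations $\sem\varphi\to\sem\psi$.

A \emph{two-valued model} uses nonempty preorders, monotone maps and monotone relations. It reads $\hom,\otimes,\lol$ as $\le$, conjunction and implication, and the quantifiers classically.

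Sequents have a multiset on the left. The rules are the usual ones:
\begin{gather*}
\frac{}{\varphi\vdash\varphi}\qquad
\frac{\Gamma\vdash\varphi\quad\Delta,\varphi\vdash\psi}{\Gamma,\Delta\vdash\psi}\qquad
\frac{}{\vdash 1}\qquad
\frac{\Gamma\vdash\psi}{\Gamma,1\vdash\psi}\\[4pt]
\frac{\Gamma\vdash\varphi\quad\Delta\vdash\psi}{\Gamma,\Delta\vdash\varphi\otimes\psi}\qquad
\frac{\Gamma,\varphi,\psi\vdash\chi}{\Gamma,\varphi\otimes\psi\vdash\chi}\qquad
\frac{\Gamma,\varphi\vdash\psi}{\Gamma\vdash\varphi\lol\psi}\qquad
\frac{\Gamma\vdash\varphi\quad\Delta,\psi\vdash\chi}{\Gamma,\Delta,\varphi\lol\psi\vdash\chi}\\[4pt]
\frac{\Gamma\vdash\chi[t]}{\Gamma\vdash\exists w\chi}\qquad
\frac{\Gamma,\chi[z]\vdash\psi}{\Gamma,\exists w\chi\vdash\psi}\qquad
\frac{\Gamma\vdash\chi[z]}{\Gamma\vdash\forall w\chi}\qquad
\frac{\Gamma,\chi[t]\vdash\psi}{\Gamma,\forall w\chi\vdash\psi}
\end{gather*}
Here $t$ is any term and $z$ is not free in the conclusion. Derivability is stable under substitution. By cut elimination \cite{girard}, a derivable sequent has a derivation without cuts whose identity axioms are atomic.

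The \emph{equality axioms} are $\forall x\,\hom(x,x)$ and the sentences
\begin{gather*}
\forall x\,y\,\vec z\;\big(\hom(x,y)\otimes P(\ldots x\ldots)\lol P(\ldots y\ldots)\big)\\
\forall x\,y\,\vec z\;\big(\hom(x,y)\lol\hom(f(\ldots x\ldots),f(\ldots y\ldots))\big)
\end{gather*}
for each positive place of a predicate $P$ (including $\hom$) or of a function symbol $f$. The variables $\vec z$ fill the other places. For a negative place, $\hom(x,y)$ is replaced by $\hom(y,x)$. These axioms hold in all models of either kind.

For a set $\T$ of sentences, $\Gamma\vdash_\T\varphi$ means that $\Gamma,\Delta\vdash\varphi$ is derivable for some finite multiset $\Delta$ of equality axioms and members of $\T$. This relation is closed under the rules and under substitution.

The \emph{charge} $\partial\varphi$ of a formula is the sum of its free occurrences of variables, each signed by its variance, in the free abelian group on the variables. The charge of a term is defined likewise, and that of a multiset is the sum of the charges of its members.

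\begin{lemma}\label{lem:basic}
\emph{(Conservation.)} If $\Gamma\vdash_\T\varphi$ then $\partial\Gamma=\partial\varphi$.

\emph{(Transport.)} If $\varphi[-]$ displays one free occurrence, then $\hom(s,t),\varphi[s]\vdash_\T\varphi[t]$ when it is positive, and $\hom(s,t),\varphi[t]\vdash_\T\varphi[s]$ when it is negative.
\end{lemma}
\begin{proof}
Sentences have charge $0$. Every rule preserves the equation $\partial\Gamma=\partial\varphi$, because $\partial(\varphi\lol\psi)=\partial\psi-\partial\varphi$ and $\partial\chi[t]=\partial\,\exists w\chi=\partial\,\forall w\chi$. Transport is proved by induction on $\varphi$. For an atom, apply the equality axioms for the function symbols enclosing the occurrence, and then the one for the predicate. Each connective is monotone, except in the antecedent of $\lol$, where the two statements are exchanged.
\end{proof}

Given formulas $\varphi_1,\dots,\varphi_n$ under a block of quantifiers on $\vec w$, their \emph{graph} has vertices $\varphi_1,\dots,\varphi_n$. It has one edge for each variable of $\vec w$, joining the formulas which contain its two occurrences.

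\begin{definition}\label{def:connected}
\emph{Goals} $G$ and \emph{hypotheses} $H$ are defined by
\begin{align*}
G&::=\text{atom}\mid 1\mid G\otimes G\mid\exists w\,G\mid\forall\vec w\,(H_1\otimes\dots\otimes H_n\lol G)\\
H&::=\text{atom}\mid 1\mid G\lol H\mid\forall w\,H\mid\exists\vec w\,(H_1\otimes\dots\otimes H_n)
\end{align*}
subject to two conditions. In the last clause for goals, the graph of $H_1,\dots,H_n,G$ is connected; for $n=0$ the formula is read as $\forall\vec w\,G$. In the last clause for hypotheses, $n\ge1$ and the graph of $H_1,\dots,H_n$ is connected. A \emph{connected sentence} is a goal with no free variables.
\end{definition}

\begin{definition}\label{def:admissible}
A set $\T$ of sentences is \emph{admissible} if each member has the form $\forall\vec x\,(G\lol H)$, for a goal $G$ and a hypothesis $H$, where either $H$ is atomic or no formula $G\at{\vec t\,}$ satisfies $\vdash_\T G\at{\vec t\,}$.
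\end{definition}

\noindent
For example, natural transformations between composite functors are expressed by axioms $\forall\vec x\,(1\lol\hom(s,t))$. This covers the structure maps of monoidal categories, actions, monads and adjunctions.

Call a goal or hypothesis \emph{reduced} if it uses the two connected clauses only in the forms
$$
\forall w\,G\qquad\forall w\,(H\lol G)\qquad\exists w\,H\qquad\exists w\,(H\otimes H'),
$$
where in the second and fourth forms $w$ occurs once in each of the two subformulas.

\begin{lemma}\label{lem:reduced}
Every goal or hypothesis can be replaced by a reduced one of the same kind, which is interderivable with it and has an isomorphic interpretation in every model.
\end{lemma}
\begin{proof}
We argue by induction on the formula. For a universal block, choose a spanning tree rooted at $G$. Number the $H_i$ so that each is joined to $G$ or to an earlier $H_j$ by a tree edge $v_i$. Put $G_0=G$ and $G_i=\forall v_i\,(H_i\lol G_{i-1})$, and quantify $G_n$ universally over the remaining variables. This formula differs from the original by currying, permuting factors and quantifiers, and moving $\forall v_i$ across antecedents not containing $v_i$. Each of these changes is derivable in both directions and is an isomorphism in every model. For an existential block, do the same with root $H_1$ and the operations $\exists v_i\,(H_i\otimes-)$.
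\end{proof}

\section{From derivations to natural transformations}\label{sec:soundness}

Soundness needs an argument, since a derivation may use one variable for several wires. A \emph{wiring} of a sequent $\Gamma\vdash\varphi$ is a partition of the free occurrences in $\bigotimes\Gamma\lol\varphi$ into pairs. Each pair must consist of two occurrences of the same variable with opposite variances. A wired sequent \emph{holds} in a presheaf model if the end of $\sem{\bigotimes\Gamma\lol\varphi}$ over all these pairs is nonempty. An element of this end is a family of functions, indexed by one object for each pair, which is extranatural in each pair.

\begin{proposition}\label{prop:sound}
If $\vdash_\T\varphi$ for a sentence $\varphi$, then $\varphi$ holds in every presheaf model and in every two-valued model of $\T$.
\end{proposition}
\begin{proof}
The two-valued case is the classical soundness of the rules. For presheaves, we attach to each cut-free derivation a wiring for which its conclusion holds. This suffices, since a sequent of sentences has only the empty wiring.

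An atomic identity is wired by pairing corresponding occurrences. The rules for $1,\otimes,\lol$ use the union of the wirings of their premises, and the products, composites and transposes of the corresponding families. In the two rules with an eigenvariable $z$, the only two occurrences of $z$ must be paired together. So the universal property of the end or coend applies.

There remain the two rules with a witness $t$. For each occurrence of a variable in $t$, join its two copies in the premise by an auxiliary edge. These edges and the wiring of the premise form disjoint paths and cycles, along which the variance alternates. We wire the conclusion by pairing the two ends of each path.

Given an object for each new pair, assign it to all the pairs along the corresponding path. Along each cycle assign a fixed object, which exists because the categories are nonempty. The two copies of $t$ now have the same value $a$. Compose the given function with the coprojection into the coend at $a$, or with the projection from the end at $a$, and call this operation $\kappa$. In both cases $\kappa$ is a cowedge in $a$ and is natural in the other arguments.

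Extranaturality follows by the argument of Eilenberg and Kelly \cite{ek}. Consider a path $p_0,q_1,p_1,\dots,p_r,q_{r+1}$ with the $p_j$ positive and the $q_j$ negative. Its old pairs are $\{p_j,q_{j+1}\}$ and its auxiliary edges are $\{q_j,p_j\}$. Let $f:b\to b'$. Let $\theta_j$ be the member of the old family for which the first $j$ pairs of the path have value $b'$ and the others have value $b$. The action of $f$ at $p_j$ on $\theta_j$ equals its action at $q_{j+1}$ on $\theta_{j+1}$; call this element $y_j$. The two copies of $t$ agree in $y_j$, so $\kappa(y_j)$ is defined. For $1\le j\le r$, the elements $y_{j-1}$ and $y_j$ come from $\theta_j$ by acting at $q_j$ and at $p_j$. The cowedge condition therefore gives $\kappa(y_{j-1})=\kappa(y_j)$. Hence $\kappa(y_0)=\kappa(y_r)$, which is the required equation.
\end{proof}

Suppose now that there are no function symbols. Let $p:\mathcal E\to\mathcal B$ be a symmetric monoidal closed functor which is a bifibration, with $\mathcal B$ compact closed. As in \cite{mz}, we write $R\seq{f}S$ for a morphism over $f$, and $\exists_f,\forall_f$ for pushforward and pullback. We suppress the coherence isomorphisms.

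A \emph{model in $p$} assigns an object $A$ of $\mathcal B$ to each sort. To each predicate it assigns an object of $\mathcal E$ over the tensor product of the objects $A$ or $A^*$ prescribed by its places. The predicate $\hom$ is $\exists_{\eta_A}I$, where $\eta_A$ is the unit of the duality. We interpret $1,\otimes,\lol$ in $\mathcal E$. The quantifier $\exists$ is pushforward along the counit $\varepsilon_A$, and $\forall$ is pullback along $\eta_A$, in both cases tensored with identities. A sentence $\varphi$ holds if $I\seq{\mathrm{id}}\sem\varphi$. The model is \emph{inhabited} if, for each sort,
\begin{equation}\label{eq:inhabited}
I\;\seq{\mathrm{id}}\;\exists_{\dim A}\,I,
\end{equation}
where $\dim A:I\to I$ is the closed loop on $A$. This is the sentence $\exists x\,\hom(x,x)$. It corresponds to Peirce's permission to draw an unattached line of identity.

\begin{proposition}\label{prop:soundbif}
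If $\vdash_\T\varphi$ for a sentence $\varphi$, then $\varphi$ holds in every inhabited model of $\T$ in $p$.
\end{proposition}
\begin{proof}
A wiring of $\Gamma\vdash\varphi$ determines a morphism $f$ of $\mathcal B$ made of symmetries, units and counits. We show that $\sem{\bigotimes\Gamma}\seq{f}\sem\varphi$ for the wiring constructed above. Identities and the multiplicative rules are interpreted by the monoidal closed structure of $\mathcal E$. Since $\mathcal E$ is closed, tensoring preserves pushforwards (law~$(c)$ of \cite{mz}).

In the right rule for $\forall$, the wiring of the premise is that of the conclusion followed by $\eta_A$. So the derivation factors through the pullback. The left rule for $\exists$ is treated in the same way, using the pushforward along $\varepsilon_A$.

For the rules with a witness, compose with the canonical morphism into the pushforward or out of the pullback. By the zigzag identities, the composite lies over the new wiring $f$, unless the two copies of the witness variable were paired together. In that case it lies over $f\otimes\dim A$. It then induces $\sem{\bigotimes\Gamma}\otimes\exists_{\dim A}I\seq{f}\sem\varphi$, and we precompose with (\ref{eq:inhabited}).

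Finally, the equality axioms hold. Reflexivity is the canonical morphism $I\to\exists_{\eta_A}I$. The others follow from $\exists_{\varepsilon_A}(R\otimes\exists_{\eta_A}I)\cong R$, applied at the relevant place of $R$. This isomorphism is a consequence of law~$(c)$ and a zigzag identity; compare \cite[Theorem~3.1]{mz}.
\end{proof}

\section{A generic stock of tokens}\label{sec:tokens}

Throughout this section, $\T$ is an arbitrary set of sentences. We give each variable $x$ a rational \emph{weight} $|x|$, in such a way that every rational number is the weight of infinitely many variables of each sort. Weight extends additively to charges. The weight $|\varphi|$ or $|t|$ of a formula or term is that of its charge, and may be negative. For instance, $|\hom(s,t)|=|t|-|s|$.

A \emph{stock} $\Theta$ is an indexed family of formulas of strictly positive weight, called \emph{tokens}. Tokens with different indices count as different. A \emph{marking} is a finite multiset of tokens. We write
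$$
\Theta\Vdash\varphi\quad\text{if}\quad m\vdash_\T\varphi\ \text{ for some marking } m.
$$
By conservation, this implies $|\varphi|\ge0$, with equality exactly when $m$ is empty. Once $\Theta$ is fixed, we call $\varphi$ \emph{true} if $\Theta\Vdash\varphi$, and \emph{strictly true} if in addition $|\varphi|>0$.

\begin{theorem}\label{thm:generic}
There is a countable stock with the following properties.
\begin{enumerate}
\item[(G1)] If $\forall w\chi$ is not true, then $\chi[z]$ is not true for some variable $z$.
\item[(G2)] Let $w$ occur in both $\varphi$ and $\psi$. If $\forall w\,(\varphi\lol\psi)$ is not true, then for some variable $z$ the formula $\varphi[z]$ is strictly true and $\psi[z]$ is not true.
\item[(G3)] If $\exists w\chi$ is strictly true, the following graph is nonempty and connected. Its vertices are the terms $t$ with $\chi[t,t]$ strictly true. An edge joins $s$ and $t$ when $\hom(s,t)$ is true and $\chi[t,s]$ is strictly true.
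\item[(G4)] Let $w$ occur positively in $\varphi$ and negatively in $\psi$. If $\exists w\,(\varphi\otimes\psi)$ is strictly true, the following graph is nonempty and connected. Its vertices are the terms $t$ with $\varphi[t]$ and $\psi[t]$ strictly true. An edge joins $s$ and $t$ when $\hom(s,t)$ is true and $\varphi[s]$, $\psi[t]$ are strictly true.
\end{enumerate}
\end{theorem}

\noindent
By transport, the two ends of an edge are automatically vertices. We obtain the stock as a union of finite approximations.

\begin{definition}
A charge $c$ is \emph{simple} for $\Theta$ if no marking of charge $c$ contains a token twice. A \emph{condition} is a pair $(\Theta,N)$ of a finite stock and a finite set of \emph{prohibited} formulas, such that for every $\nu\in N$,
$$
\Theta\nVdash\nu\qquad\text{and}\qquad\partial\nu\text{ is simple for }\Theta.
$$
\end{definition}

\noindent
A variable is \emph{fresh} if it occurs neither in the condition nor in the formulas and terms under discussion. The next lemma allows us to add tokens whenever they can be folded back into old facts.

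\begin{lemma}[Folding]\label{lem:fold}
Let $(\Theta,N)$ be a condition and $Z$ a set of fresh variables. Let $\Theta'$ extend $\Theta$ by finitely many tokens, each containing a free variable from $Z$. Suppose given some sets $B$ of new tokens, called \emph{blocks}, each with a \emph{parent} formula $\pi_B$ containing no variable of $Z$, such that:
\begin{enumerate}
\item[(a)] $\Theta\Vdash\pi_B$ and $\partial\pi_B=\partial B$;
\item[(b)] $\Delta,B\vdash_\T\nu$ implies $\Delta,\pi_B\vdash_\T\nu$, provided the variables of $Z$ occurring in $B$ do not occur in $\Delta,\nu$;
\item[(c)] if two blocks, possibly equal, share a variable of $Z$, then their parents can be derived from two markings of $\Theta$ which have a token in common;
\item[(d)] for $\nu\in N$, every marking of $\Theta'$ of charge $\partial\nu$ is the sum of a marking of $\Theta$ and some blocks.
\end{enumerate}
Then $(\Theta',N)$ is a condition.
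\end{lemma}
\begin{proof}
Let $m'$ be a marking of $\Theta'$ of charge $\partial\nu$, with $\nu\in N$. Write $m'=m+B_1+\dots+B_k$ as in (d). For \emph{any} markings $m_i$ of $\Theta$ with $m_i\vdash_\T\pi_{B_i}$, the marking $m+m_1+\dots+m_k$ has charge $\partial\nu$, and so has no repeated token. By (c), the blocks $B_i$ and $B_j$ share no variable of $Z$ when $i\neq j$, and hence no token. Thus $m'$ has no repeated token. If $m'\vdash_\T\nu$, we may apply (b) to each block in turn and then cut. This gives $m+m_1+\dots+m_k\vdash_\T\nu$, contrary to $\Theta\nVdash\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We describe seven ways of extending a condition $(\Theta,N)$.

\medskip\noindent\emph{Step 1: deciding a formula $\varphi$.}
We arrange that $\Theta\Vdash\varphi$ or $\varphi\in N$. Suppose $\Theta\nVdash\varphi$. If $\partial\varphi$ is simple, we prohibit $\varphi$. Otherwise there is a marking $m_0$ of charge $\partial\varphi$ with a repeated token. Then $|\varphi|>0$, and we add $\varphi$ as a token. No marking of charge $\partial\nu$, for $\nu\in N$, can contain the new token: replacing each copy of it by $m_0$ would contradict simplicity. So the result is a condition.

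\medskip\noindent\emph{Step 2: refuting $\forall w\chi\in N$.}
Prohibit $\chi[z]$ for a fresh $z$. It has the same charge as $\forall w\chi$. A marking deriving it would also derive $\forall w\chi$.

\medskip\noindent\emph{Step 3: refuting $\nu_0=\forall w\,(\varphi\lol\psi)\in N$, where $w$ occurs on both sides.}
The variable $w$ occurs exactly once in $\varphi$. So we can choose a fresh $z$ with $|\varphi[z]|>0$. Add the token $\varphi[z]$ and prohibit $\psi[z]$.

By comparing coefficients of $z$, a marking whose charge is that of an old prohibited formula does not contain $\varphi[z]$. The coefficient of $z$ is the same, namely $\pm1$, in $\partial\varphi[z]$ and in $\partial\psi[z]$. So a marking of charge $\partial\psi[z]$ has the form $m+\varphi[z]$, where $m$ is an old marking of charge $\partial\nu_0$. It has no repeated token. If it derived $\psi[z]$, then $m$ would derive $\nu_0$.

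\medskip\noindent\emph{Step 4: a witness for (G3).}
Suppose $\Theta\Vdash\exists w\chi$ and $g=|\exists w\chi|>0$. Add the token $\chi[z,z]$ for a fresh $z$. It forms a block by itself, with parent $\exists w\chi$. In Lemma~\ref{lem:fold}, (a) and (d) are immediate and (b) is the left rule for $\exists$. Property (c) holds because a marking deriving the parent is nonempty.

\medskip\noindent\emph{Step 5: a zigzag for (G3).}
With the same assumptions, suppose also that $\Theta\Vdash\chi[s,s]$ and $\Theta\Vdash\chi[t,t]$. Choose an integer $L\ge2$ so large that
$$
\delta:=\frac{|t|-|s|}{L}\in\Big(\!-\frac g2,\frac g2\Big)
\qquad\text{and}\qquad
\frac{Lg}{2}>|\nu|\quad\text{for all }\nu\in N.
$$
Put $z_0=s$ and $z_{2L}=t$. Take distinct fresh variables $z_1,\dots,z_{2L-1}$ with
$$
|z_{2j}|=|s|+j\delta,\qquad\qquad |z_{2j+1}|=|z_{2j}|+\frac{g+\delta}{2}.
$$
For $1\le i\le 2L$, let $l_i$ be the one of $z_{i-1},z_i$ with even index and $u_i$ the one with odd index. Then $g/4<|u_i|-|l_i|<3g/4$. Add the tokens
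$$
e_i=\hom(l_i,u_i)\qquad\qquad k_i=\chi[u_i,l_i].
$$
Their weights are $|u_i|-|l_i|$ and $g-(|u_i|-|l_i|)$, both greater than $g/4$. They provide a path from $s$ to $t$ in the graph of (G3).

The blocks are $B_i=\{e_i,k_i\}$. The parent of $B_1$ is $\chi[s,s]$, that of $B_{2L}$ is $\chi[t,t]$, and that of every other block is $\exists w\chi$. Property (a) is clear. For (b), substitute $l_i$ for $u_i$ and cut with $\vdash_\T\hom(l_i,l_i)$. When $1<i<2L$, apply then the left rule for $\exists$ to $l_i$. For (c), note that $B_1$ and $B_{2L}$ share no fresh variable. Any other two blocks have parents derivable from one and the same nonempty marking.

For (d), take a marking of charge $\partial\nu$. Let $d_i$ be the multiplicity of $e_i$ in it minus that of $k_i$. For $0<i<2L$, the coefficient of $z_i$ in its charge is $\pm(d_i+d_{i+1})$, and this must vanish. So either all the $d_i$ are zero or none is. In the second case the marking contains at least $2L$ new tokens, and its weight exceeds $Lg/2>|\nu|$. This is impossible. So all the $d_i$ vanish, and the new tokens of the marking form a sum of blocks.

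\medskip\noindent\emph{Step 6: a witness for (G4).}
Suppose $\Theta\Vdash\pi$ and $|\pi|>0$, where $\pi=\exists w\,(\varphi\otimes\psi)$ is as in (G4). There are rationals $a,b$ such that
$$
|\varphi[t]|=a+|t|,\qquad |\psi[t]|=b-|t|,\qquad a+b=|\pi|>0
$$
for all terms $t$. Choose a fresh $z$ with $-a<|z|<b$, and add the tokens $\varphi[z]$ and $\psi[z]$. They form one block, with parent $\pi$. Property (d) follows by looking at the coefficient of $z$. The others follow as in Step~4, using also the left rule for $\otimes$.

\medskip\noindent\emph{Step 7: a zigzag for (G4).}
With the same assumptions, suppose that $\Theta$ makes $\varphi[s],\psi[s],\varphi[t],\psi[t]$ strictly true. Then $|s|$ and $|t|$ lie strictly between $-a$ and $b$. Choose distinct fresh variables $u,l,u'$ with
$$
|l|=|s|\qquad\text{and}\qquad\max(|s|,|t|)<|u|=|u'|<b.
$$
Add the seven distinct tokens appearing in the following blocks. All have positive weight.
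$$
\begin{array}{l@{\qquad}l}
\text{block}&\text{parent}\\\hline
\{\hom(s,u),\ \psi[u]\}&\psi[s]\\
\{\varphi[l],\ \hom(l,u),\ \psi[u]\}&\pi\\
\{\varphi[l],\ \hom(l,u'),\ \psi[u']\}&\pi\\
\{\hom(t,u'),\ \psi[u']\}&\psi[t]
\end{array}
$$
They provide the path $s,u,l,u',t$ in the graph of (G4).

Property (a) is clear. For (b), substitute the source of the $\hom$ token for its target and cut with reflexivity. For the two middle blocks, apply then the left rules for $\otimes$ and $\exists$. For (c), the first and last blocks share no fresh variable. A marking deriving $\psi[s]$ is nonempty, and together with a marking deriving $\varphi[s]$ it derives $\pi$. The same holds for $t$, and this covers all the remaining pairs.

For (d), write $\#$ for multiplicity in a marking of charge $\partial\nu$. The coefficients of $u,l,u'$ vanish, so
\begin{align*}
\#\psi[u]&=\#\hom(s,u)+\#\hom(l,u),\\
\#\varphi[l]&=\#\hom(l,u)+\#\hom(l,u'),\\
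\#\psi[u']&=\#\hom(l,u')+\#\hom(t,u').
\end{align*}
Hence the new tokens of the marking form a sum of blocks, each taken with the multiplicity of its $\hom$ token.

\medskip\noindent\emph{The union.}
Each step is specified by a formula and at most two terms, so there are countably many instances. List them so that each appears infinitely often. Starting from the empty condition, perform each listed step if its assumptions hold at that stage. Let $\Theta$ be the union of the stocks.

Markings are finite, so a formula is true for $\Theta$ exactly when it is true at some stage. Prohibited formulas are therefore never true. By Step~1, every formula which is not true is eventually prohibited. Steps 2 and~3 then give (G1) and (G2). Steps 4 and~5 give (G3), and Steps 6 and~7 give (G4).
\end{proof}

\section{The generic presheaf model}\label{sec:model}

Fix a stock as in Theorem~\ref{thm:generic}. We define a model $\mathcal M_\T$. A sort is interpreted by the set of terms of that sort, with
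$$
s\le t\quad\Longleftrightarrow\quad\hom(s,t)\text{ is true}.
$$
By the equality axioms, this is a nonempty countable preorder, and the function symbols act on terms with the prescribed variances.

For a formula $\varphi$, let $\Tr_\varphi(\vec t\,)$ be a singleton if $\varphi\at{\vec t\,}$ is true, and empty otherwise. Define $\St_\varphi$ in the same way from strict truth. Both are functors, by transport and because a true $\hom$ formula has weight at least $0$. We interpret each predicate $P$ by $\Tr_P$. For $\hom$ this is the $\hom$ functor of the preorder, as required. The same data also define a two-valued model.

\begin{lemma}\label{lem:truth}
In $\mathcal M_\T$:
\begin{enumerate}
\item[(i)] if $G$ is a reduced goal and $\sem G(\vec t\,)$ is nonempty, then $G\at{\vec t\,}$ is true;
\item[(ii)] if $H$ is a reduced hypothesis, there is a natural transformation $\alpha_H:\St_H\to\sem H$.
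\end{enumerate}
The same holds for the two-valued interpretation, with implications in place of natural transformations.
\end{lemma}
\begin{proof}
We prove (i) and (ii) by simultaneous induction, leaving the parameters $\vec t$ implicit where possible. Atoms and $1$ are immediate.

\emph{Goals.} For $G\otimes G'$, add the markings given by the induction hypothesis. If $\sem{\exists w\,G}$ is nonempty, then $\sem G(t,t)$ is nonempty for some term $t$. So $G[t]$ is true, and hence so is $\exists w\,G$.

If $\forall w\,G$ is not true, (G1) and (i) give a variable $z$ with $\sem G(z,z)$ empty. So the end is empty. If $\forall w\,(H\lol G)$ is not true, take $z$ as in (G2). Then $\sem H(z)$ is nonempty by (ii), and $\sem G(z)$ is empty by (i). There is no function from the first set to the second, so again the end is empty.

\emph{Hypotheses.} Suppose $G\at{\vec s\,}\lol H\at{\vec t\,}$ is strictly true. If $\sem G(\vec s\,)$ is empty, we choose the empty function. Otherwise $G\at{\vec s\,}$ is true by (i), so it has weight at least $0$, and $H\at{\vec t\,}$ is strictly true. We then choose the constant function
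$$
\sem G(\vec s\,)\longrightarrow\sem H(\vec t\,)
$$
whose value is given by $\alpha_H$. This choice is natural. Indeed, the functorial action sends a constant function to a constant function, and $\alpha_H$ is natural.

For $\forall w\,H$, $\exists w\,H$ and $\exists w\,(H\otimes H')$, consider respectively the functors
$$
K=\int_w\St_H,\qquad K=\int^w\St_H,\qquad K=\int^w\St_H\times\St_{H'}.
$$
By induction, each has a natural transformation to the interpretation of the formula. We claim that $K$ is a singleton wherever the formula is strictly true. In the first case, all the instances of a strictly true universal formula are strictly true. In the other two cases, the coend is by its usual construction the set of connected components of the graph in (G3) or (G4). This proves the claim.

There is therefore a unique family of maps from the strict truth functor of the formula to $K$. It is natural, since each naturality square with nonempty source ends in a singleton. Composing gives (ii).

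The two-valued proof is the same, and uses only the nonemptiness in (G3) and (G4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:sound} shows that (1) implies (2) and (3).

We check that $\mathcal M_\T$ satisfies $\T$. Let $\forall\vec x\,(G\lol H)$ be an axiom. By Lemma~\ref{lem:reduced} we may take $G$ and $H$ reduced. Suppose that $G\at{\vec s\,}\lol H\at{\vec t\,}$ is true and $\sem G(\vec s\,)$ is nonempty. Then $G\at{\vec s\,}$ and $H\at{\vec t\,}$ are true. If $H$ is atomic, $\sem H(\vec t\,)$ is thus a singleton. Otherwise, admissibility says that $G\at{\vec s\,}$ is not derivable from the empty marking. It then has positive weight, so $H\at{\vec t\,}$ is strictly true and $\alpha_H$ applies.

In both cases, choosing constant functions as in Lemma~\ref{lem:truth} gives a natural transformation
$$
\Tr_{G\lol H}\longrightarrow\sem{G\lol H}.
$$
Take ends over $\vec x$. The end on the left is a singleton, because all the instances of the axiom are derivable. So the axiom holds. The same argument applies to the two-valued interpretation.

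Now let $\varphi$ be a connected sentence which holds in $\mathcal M_\T$, in either interpretation. By Lemmas \ref{lem:reduced} and~\ref{lem:truth}, we have $m\vdash_\T\varphi$ for some marking $m$. A sentence has weight $0$, so $m$ is empty. Thus each of (2) and (3) implies (1), and $\mathcal M_\T$ is the required single model.

Finally, suppose there are no function symbols. Then (1) implies (4) by Proposition~\ref{prop:soundbif}. For the converse, take as $\mathcal B$ the compact closed category of nonempty preorders and monotone relations. An object of $\mathcal E$ is a preorder with an upward closed subset. A morphism is a monotone relation under which the image of the first subset lies in the second. This is a monoidal closed bifibration, with the same formulas for $\otimes,\lol,\exists_M,\forall_M$ as the subset bifibration of \cite{mz}. Its models are the two-valued models, and they are inhabited. So (4) implies (3).
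\end{proof}

The model $\mathcal M_\T$ is made of preorders, so all diagrams in its categories commute. Completeness therefore persists when coherence laws are imposed on the structure maps. For example, let $\T$ provide the associativity and unit maps of a tensor product, in both directions. Then $\mathcal M_\T$ is a monoidal preorder. So a connected sentence about Day convolution holds over all monoidal categories exactly when it is derivable from $\T$.

Condition (4) gives a transfer principle. Let $\mathcal V$ be a complete and cocomplete symmetric monoidal closed category. Take the nonempty $\mathcal V$-categories and the $\mathcal V$-distributors up to isomorphism, and record only the existence of 2-cells. This gives a bifibration as in (4), all of whose models are inhabited. Hence a connected entailment without function symbols which holds for ordinary presheaves has a derivation valid over every such $\mathcal V$, whatever properties of sets were used in its original proof.

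\section{Comparison with the Lambek calculus}\label{sec:lambek}

The Lambek calculus is the part of our language in which all predicates are distributors on one sort, combined by
\begin{align*}
(A\cdot B)(x,y)&=\exists z\,(A(x,z)\otimes B(z,y)),\\
(A\backslash B)(x,y)&=\forall z\,(A(z,x)\lol B(z,y)),\\
(B/A)(x,y)&=\forall z\,(A(y,z)\lol B(x,z)).
\end{align*}
This is the translation of Moot and Piazza \cite{mp}. The formulas it produces are both goals and hypotheses. A sequent $A_1,\dots,A_n\to B$ becomes the connected sentence
$$
\forall x_0\dots x_n\,\big(A_1(x_0,x_1)\otimes\dots\otimes A_n(x_{n-1},x_n)\lol B(x_0,x_n)\big).
$$
We use two results about the calculus $L^*$, in which empty antecedents are allowed. A sequent is derivable in $L^*$ if it is valid in the algebra of all binary relations on every nonempty set \cite{am}. Derivability in $L^*$ is NP-complete \cite{pentus}.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
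\emph{Membership in NP.} By Theorem~\ref{thm:main}, it suffices to treat derivability. A \emph{chain} from $s$ to $t$ is a multiset $\hom(x_0,x_1),\dots,\hom(x_{k-1},x_k)$ with $x_0=s$, $x_k=t$ and $k\ge0$. Replace the identity and equality axioms by the initial sequents
$$
C\vdash\hom(s,t)\qquad\qquad C_1,\dots,C_n,P(\vec s\,)\vdash P(\vec t\,).
$$
Here $C$ is a chain from $s$ to $t$. Each $C_i$ is a chain from $s_i$ to $t_i$, or from $t_i$ to $s_i$ if the place is negative. These sequents follow from the equality axioms, and conversely they yield those axioms.

They are atomic and closed under substitution and cut. So the usual cut elimination applies: an atomic cut moves upward until both premises are initial, and is then absorbed. A cut-free derivation has one inference for each connective of its conclusion, and each inference involves at most one new variable. It thus has polynomial size. It can be checked in polynomial time once the chains are marked.

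\emph{Hardness.} The monotone relations on a preorder form a residuated monoid. So the translation of a sequent derivable in $L^*$ holds in all two-valued models. Conversely, if the translation holds in the two-valued models with discrete order, the sequent is derivable in $L^*$ by \cite{am}. By Theorem~\ref{thm:main}, the translation therefore reduces derivability in $L^*$ to validity in presheaf models.

\emph{Undecidability.} Fix a finite string rewriting system $u_i\to v_i$, for $1\le i\le k$, on nonempty words, whose reachability relation $u\to^*v$ is undecidable \cite{post}. Take a distributor symbol $R_a$ for each letter, and let $R_u$ be the composite along a word $u$. Put $\rho_i=\forall xy\,(R_{u_i}(x,y)\lol R_{v_i}(x,y))$, and consider
\begin{equation}\label{eq:thue}
\forall xy\,\big(\rho_1\otimes\dots\otimes\rho_k\otimes R_u(x,y)\lol R_v(x,y)\big).
\end{equation}
If $u\to^*v$, then (\ref{eq:thue}) holds in every presheaf model, by whiskering and composing elements of the sets $\sem{\rho_i}$.

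Conversely, order all words by setting $s\le t$ when $t\to^*s$, and put $R_a(s,t)=\hom(sa,t)$. The Yoneda lemma gives $R_u(s,t)\cong\hom(su,t)$. Every $\rho_i$ holds, since $sv_i\le su_i$. If (\ref{eq:thue}) holds, take $x$ to be the empty word and $y=u$. We obtain $v\le u$, that is, $u\to^*v$.

The sentence (\ref{eq:thue}) fails to be connected only because the $\rho_i$ are isolated vertices of its outer block. It can also be parsed with a single hypothesis, which is then a disconnected existential block with no variables. So dropping either condition makes validity undecidable.
\end{proof}

We next show that equality has to be directed. We use a sequent of Buszkowski \cite{busz}, recalled in \cite{kuznetsov} as a counterexample for binary relations with the diagonal as unit. Put $U=\hom/(P/P)$.

\begin{proposition}
The connected sentence $\forall xy\,(U(x,y)\lol(U\cdot U)(x,y))$ holds in every presheaf model over a groupoid, and is not derivable.
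\end{proposition}
\begin{proof}
Evaluation at the identity element of $(P/P)(y,y)$ gives a natural transformation $\tau:U\to\hom$. Over a groupoid, send $u\in U(x,y)$ to the class of the pair
$$
\big(u,\ u\circ\tau(u)^{-1}\big)\ \in\ U(x,y)\times U(y,y).
$$
Precomposing $u$ with an arrow leaves the second component unchanged. Postcomposing $u$ with $g:y\to y'$ conjugates the second component by $g$. The coend relation identifies the resulting pair with $(u,\ g\circ u\circ\tau(u)^{-1})$. So the map is natural in $x$ and in $y$.

For a two-valued countermodel, order $\mathbb Z$ by letting $\hom(x,y)$ mean $y-x\in\{0,2,3,4,\dots\}$. Let $P(x,y)$ mean $y-x\ge0$. Then $P/P=P$, and $U(x,y)$ means $y-x\ge2$. So $U(0,2)$ holds and $(U\cdot U)(0,2)$ does not.
\end{proof}

Finally, some restriction on $\T$ is necessary in Theorem~\ref{thm:main}. Let $\T$ consist of the premise of (\ref{eq:cover}). The conclusion of (\ref{eq:cover}) is connected and holds in every model of $\T$. Consider a cut-free derivation of it from copies of the axiom, in the calculus with chains. No $\hom$ formula is present, so all chains are empty. The two atoms of the conclusion must be matched with two different copies of the axiom. The witness for $x$ would then have to be the eigenvariable of both copies, which the freshness condition forbids.

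\end{document}
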